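# A short proof of the classification of isolated singularities for the Serrin-critical $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated singularity of a nonnegative weak solution of $-\Delta_pu=u^{n(p-1)/(n-p)}$, $1<p<n$, is either removable or has an explicit logarithmic profile. We give a short proof of this recent theorem from classical interior estimates and maximum principles. The main observation is that the suitably weighted values of $u$ along one geometric sequence of points form an eventually convex, hence eventually monotone, sequence. If it decreases, the singularity is removable. If it increases, the profile follows by integrating one first-order equation.

## 1. Introduction

Let $1<p<n$ and put
$$
\gamma=\frac{n-p}{p-1},\qquad q=\frac{n(p-1)}{n-p},\qquad
A_{n,p}=\Big(\frac{n-p}{p}\,\gamma^{p-1}\Big)^{\gamma/p}.
$$
We use throughout the identities
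$$
\gamma q=n,\qquad q-(p-1)=\frac p\gamma,\qquad (\gamma+1)(p-1)=n-1 .
$$

**Theorem.** *Let $u\in W^{1,p}_{\rm loc}(B_1\setminus\{0\})$ be a nonnegative weak solution of $-\Delta_pu=u^q$, that is,*
$$
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int u^q\varphi
\qquad\text{for all }\varphi\in C_c^\infty(B_1\setminus\{0\}).\tag{1}
$$
*Then exactly one of the following holds.*

*(i) $u$ extends to a weak solution in $B_1$, and the extension belongs to $C^{1,\alpha}_{\rm loc}(B_1)$ for some $\alpha\in(0,1)$.*

*(ii) The singularity is not removable, and*
$$
\lim_{x\to0}|x|^{\gamma}\Big(\log\frac1{|x|}\Big)^{\gamma/p}u(x)=A_{n,p}.
$$

### Previous results

Aviles [1] proved the case $p=2$, and Guedda and Véron [5] proved the radial case. We know of two methods for the general case.

**Spherical extrema.** The theorem as stated is due to Xu and Yang [16, Theorem 1.1]. Ma and Zang [9] obtained it independently for $C^2$ solutions. Both papers build on [8]. They derive differential inequalities for the spherical minimum and maximum of $u$. These functions need not be differentiable, so the proofs use viscosity solutions and a phase-plane analysis of trajectories of bounded variation (BV). The sharp upper and lower bounds are proved separately. The proof in [16] also uses the a priori estimate of Serrin and Zou [13], the extension theorem of Bidaut-Véron [2], and Serrin's removability theorem [12].

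**Source masses.** Ma and Zang [10] later treated systems by a different method, which recovers the theorem and also gives higher-order terms. They extend the solution $p$-superharmonically across the origin and build a radial function from its Riesz measure. They compare the two using the Kilpeläinen–Malý Wolff potential estimates and a dyadic absorption lemma. A blow-up argument then gives an asymptotic differential equation for the mass of small balls.

### What is new

Our contribution is the proof. In both methods, the rescalings of $u$ converge along subsequences to functions $a|y|^{-\gamma}+b$. The difficulty is to show that a nonremovable solution follows the term $|y|^{-\gamma}$ at every small scale, and never the constant term.

We settle this in a few lines, in Step 3 and the start of Step 5. For $0<\beta<\gamma$, the function $r^\beta(ar^{-\gamma}+b)$ is strictly convex in $\log r$ whenever $a,b\ge0$ are not both zero. Hence $|x|^\beta u(x)$ is eventually monotone along a geometric sequence of points. The two directions of monotonicity are the two alternatives of the theorem.

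This observation replaces both the BV analysis and the potential-theoretic comparison. We need no viscosity solutions, Riesz measures or Wolff potentials, and we quote no theorem about singular solutions. Only the three classical facts in Section 2 are used without proof.

The remaining steps adapt known ideas. Step 1 is a standard truncation argument for a fact contained in [2]. Step 2 uses point selection, as in the doubling lemma of [11]. The blow-up appears in [8, 16], the cutoff argument of Step 4 appears for example in [17, Lemma 3.1], and our final differential equation is the mass equation of [10]. The convexity argument is in the spirit of Simon's three-annulus lemma [14].

## 2. Classical tools

Let $\Omega\subset\mathbb R^n$ be a domain and $K\subset\Omega$ a compact set. Solutions are weak solutions in $W^{1,p}_{\rm loc}(\Omega)$. In (R) and (H), $C$ depends only on $n,p,\Lambda,K,\Omega$.

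**(R) Regularity.** A nonnegative solution of $-\Delta_pv=Vv^{p-1}$ with $V\in L^s_{\rm loc}$, $s>n/p$, is locally bounded [12, Theorem 1]. If $-\Delta_pv=f$ and $|v|,|f|\le\Lambda$, then $\|v\|_{C^{1,\alpha}(K)}\le C$, where $\alpha=\alpha(n,p)\in(0,1)$ [3, 15].

**(H) Harnack's inequality** [12]. If $v\ge0$ solves $-\Delta_pv=Vv^{p-1}$ and $|V|\le\Lambda$, then $\max_Kv\le C\min_Kv$.

**(M) Maximum principles.** Two $p$-harmonic functions in a bounded domain that are continuous up to the boundary and ordered there are ordered inside [7]. A nonnegative solution of a linear uniformly elliptic equation $\operatorname{div}(\mathbf A(x)\nabla v)=0$ in a ball, with bounded coefficients, is positive or identically zero [4, Theorem 8.19].

Write $X=\mathbb R^n\setminus\{0\}$, which is connected because $n\ge2$. Fix a unit vector $\omega$.

**Lemma 1.** *Let $v_k\ge0$ solve $-\Delta_pv_k=V_kv_k^{p-1}$ in $B_{R_k}\setminus\{0\}$. Suppose that $R_k\to\infty$, that $V_k\to0$ locally uniformly in $X$, and that $v_k(\omega)$ is bounded. Then a subsequence converges in $C^1_{\rm loc}(X)$ to a nonnegative $p$-harmonic function.*

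*Proof.* On each compact annulus, for large $k$, the functions $v_k$ are uniformly bounded by (H), and hence bounded in $C^{1,\alpha}$ by (R). Apply the Arzelà–Ascoli theorem and pass to the limit in the weak equation. ∎

**Lemma 2.** *Every nonnegative $p$-harmonic function in $X$ has the form $a|y|^{-\gamma}+b$ with $a,b\ge0$.*

Lemma 2 goes back to Kichenassamy and Véron [6], and both earlier methods use it. For completeness we prove it in the Appendix, which is the only place where (M) is needed.

## 3. Proof of the theorem

Put $g=u^{1/\gamma}$, so that
$$
-\Delta_pu=g^pu^{p-1},\qquad g^n=u^q .
$$
By the Sobolev embedding, $g^p\in L^{n/(p-1)}_{\rm loc}$. So (R) shows that **a nonnegative weak solution of $-\Delta_pu=u^q$ in any domain is $C^{1,\alpha}_{\rm loc}$ there.** In particular, (1) holds for Lipschitz functions with compact support in $B_1\setminus\{0\}$. By (H), either $u\equiv0$, which is case (i), or $u>0$. Assume $u>0$.

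For $0<\varepsilon<1/4$, let $\chi_\varepsilon$ be a smooth function with values in $[0,1]$ that vanishes on $B_\varepsilon$, equals $1$ outside $B_{2\varepsilon}$, and satisfies $|\nabla\chi_\varepsilon|\le 2/\varepsilon$. Then
$$
\int|\nabla\chi_\varepsilon|^p\le C\varepsilon^{n-p}\to0\qquad(\varepsilon\to0).\tag{2}
$$

### Step 1. $u^q\in L^1(B_{1/2})$.

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $\psi=\eta\chi_\varepsilon$ and $t>0$. Testing (1) with $(1-u/t)_+\psi^p$ gives
$$
\begin{aligned}
\int u^q\Big(1-\frac ut\Big)_+\psi^p
&\le\int_{\{u<t\}}\Big(p\,(\psi|\nabla u|)^{p-1}|\nabla\psi|-\frac1t(\psi|\nabla u|)^p\Big)\\
&\le C\,t^{p-1}\int|\nabla\chi_\varepsilon|^p+p\int|\nabla u|^{p-1}|\nabla\eta| .
\end{aligned}
$$
For the second line we used Young's inequality inside $B_{1/2}$ and dropped the negative term outside. The last integral is finite and independent of $\varepsilon$ and $t$. Let $\varepsilon\to0$ and then $t\to\infty$. The claim follows from (2) and Fatou's lemma.

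### Step 2. $|x|\,g(x)\to0$ as $x\to0$.

For small $x\neq0$, let $D=B(x,|x|/2)$ and $d=\operatorname{dist}(\cdot,\partial D)$. Let $z$ maximize the product $d\,g$ over $\overline D$, and put
$$
N=d(z)g(z)\ge\tfrac12|x|\,g(x)>0,\qquad
\rho=\frac{\min\{N,1\}}{2g(z)}\le\frac{d(z)}2 .
$$
On $B(z,\rho)$ we have $d\ge d(z)/2$, and therefore $g\le2g(z)\le1/\rho$. Thus (H) applies to $u(z+\rho\,\cdot)$ in $B_1$ with $\Lambda=1$. It gives $g\ge c\,g(z)$ on $B(z,\rho/2)$. Hence
$$
\int_Du^q=\int_Dg^n\ge c'\big(\rho\,g(z)\big)^n=2^{-n}c'\min\{N,1\}^n ,
$$
where $c,c'>0$ depend only on $n$ and $p$. By Step 1, the left side tends to $0$ as $x\to0$. So $N\to0$, which proves the claim.

### Step 3. An eventually monotone sequence.

Fix $\beta$ with $0<\beta<(n-p)/p$, and note that $\beta<\gamma$. For integers $k\ge2$ define
$$
m_k=u(e^{-k}\omega),\qquad h_k=e^{-\beta k}m_k,\qquad u_k(y)=\frac{u(e^{-k}y)}{m_k}.
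$$
Then $u_k(\omega)=1$ and $-\Delta_pu_k=V_ku_k^{p-1}$, where $V_k(y)=\big(e^{-k}g(e^{-k}y)\big)^p$. By Step 2, $V_k\to0$ locally uniformly in $X$. By Lemmas 1 and 2, every subsequence has a further subsequence along which
$$
u_k\to a|y|^{-\gamma}+b\quad\text{in }C^1_{\rm loc}(X),\qquad a,b\ge0,\quad a+b=1.\tag{3}
$$
Along such a subsequence, for each fixed integer $j$,
$$
\frac{h_{k-j}}{h_k}=e^{\beta j}u_k(e^j\omega)\longrightarrow a\,e^{-(\gamma-\beta)j}+b\,e^{\beta j}.\tag{4}
$$
Averaging the cases $j=1$ and $j=-1$ gives
$$
\frac{h_{k-1}+h_{k+1}}{2h_k}\longrightarrow a\cosh(\gamma-\beta)+b\cosh\beta>1 .
$$
Therefore $h_{k-1}+h_{k+1}\le 2h_k$ can hold for only finitely many $k$. The differences $h_{k+1}-h_k$ are thus eventually increasing, so they eventually have one sign. Hence **$(h_k)$ is eventually decreasing or eventually increasing.**

### Step 4. If $(h_k)$ is eventually decreasing, then (i) holds.

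In this case $m_k\le Ce^{\beta k}$. By the compactness in Step 3, $(u_k)$ is bounded in $C^1(\{1\le|y|\le e\})$. Scaling back gives
$$
u(x)+|x|\,|\nabla u(x)|\le C|x|^{-\beta}\qquad(0<|x|\le1/e).
$$
Since $(\beta+1)p<n$, both $u/|x|$ and $|\nabla u|$ are in $L^p$ near $0$. Also $|\nabla\chi_\varepsilon|\le4|x|^{-1}\mathbf 1_{B_{2\varepsilon}}$. It follows that $\chi_\varepsilon u\to u$ and $\nabla(\chi_\varepsilon u)\to\nabla u$ in $L^p_{\rm loc}(B_1)$. Thus $u\in W^{1,p}_{\rm loc}(B_1)$.

Given $\varphi\in C_c^\infty(B_1)$, test (1) with $\chi_\varepsilon\varphi$ and let $\varepsilon\to0$. We have $\nabla(\chi_\varepsilon\varphi)\to\nabla\varphi$ in $L^p$ by (2), and $u^q\in L^1_{\rm loc}(B_1)$ by Step 1. So (1) holds for $\varphi$. Hence $u$ is a weak solution in $B_1$. As noted at the start of the proof, it then belongs to $C^{1,\alpha}_{\rm loc}(B_1)$.

### Step 5. If $(h_k)$ is eventually increasing, then (ii) holds.

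Now (4) gives $b\,e^{\beta j}\le1$ for every $j\ge1$. So $b=0$ and $a=1$ in every limit (3), and the whole sequence $u_k$ converges to $|y|^{-\gamma}$ in $C^1_{\rm loc}(X)$.

For small $r>0$, let $k$ be the integer with $1\le e^kr<e$, and put $w(r)=e^{-\gamma k}m_k$. The convergence on $\{1\le|y|\le e\}$ says that, as $r\to0$, uniformly in $\theta\in S^{n-1}$,
$$
r^\gamma u(r\theta)=w(r)\big(1+o(1)\big),\qquad
r^{\gamma+1}\nabla u(r\theta)=w(r)\big(-\gamma\theta+o(1)\big).\tag{5}
$$

Let $d\theta$ be the normalized surface measure on $S^{n-1}$, and consider the flux
$$
F(r)=-r^{n-1}\int_{S^{n-1}}\big(|\nabla u|^{p-2}\nabla u\big)(r\theta)\cdot\theta\,d\theta .
$$
Testing (1) with radial functions gives
$$
F'(r)=r^{n-1}\int_{S^{n-1}}u(r\theta)^q\,d\theta
$$
in the sense of distributions on $(0,1)$. Both $F$ and the right side are continuous, so $F\in C^1$ and the identity holds pointwise. Inserting (5) into these two formulas gives
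$$
F(r)\sim\big(\gamma w(r)\big)^{p-1},\qquad rF'(r)\sim w(r)^q,\tag{6}
$$
where $\sim$ means that the ratio tends to $1$ as $r\to0$. In particular, $F>0$ for small $r$.

Put $\delta=p/(n-p)$, so that $(p-1)(1+\delta)=q$ and $(p-1)\delta=p/\gamma$. By (6),
$$
-r\frac{d}{dr}F^{-\delta}=\delta\,\frac{rF'}{F^{1+\delta}}\longrightarrow\delta\gamma^{-q}.
$$
Integrating gives $F^{-\delta}\sim\delta\gamma^{-q}\log(1/r)$. On the other hand, (6) gives $F^{-\delta}\sim(\gamma w)^{-p/\gamma}$. Therefore
$$
w(r)^{p/\gamma}\log\frac1r\longrightarrow\frac{\gamma^{\,q-p/\gamma}}{\delta}=\frac{n-p}{p}\,\gamma^{p-1}=A_{n,p}^{\,p/\gamma}.
$$
By the first relation in (5), this is the limit in (ii). That limit forces $u(x)\to\infty$ as $x\to0$, so the singularity is not removable and the two alternatives exclude each other. ∎

## Appendix. Proof of Lemma 2

We follow the scaling and strong comparison method of [6]. Write $\Gamma(y)=|y|^{-\gamma}$. For all real $c_1,c_2$, the function $c_1\Gamma+c_2$ is $p$-harmonic in $X$.

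Let $U\ge0$ be $p$-harmonic in $X$. After subtracting $b=\inf U$, we may assume $\inf U=0$. By (H), either $U\equiv0$ and we are done, or $U>0$. Let $m(r)$ and $M(r)$ be the minimum and maximum of $U$ on $\{|y|=r\}$. By (H) and scaling, $M(r)\le Cm(r)$ with $C$ independent of $r$.

Comparison on $\{\rho<|y|<1\}$ gives $U\ge m(1)(1-\rho^\gamma\Gamma)$ there. Letting $\rho\to0$ shows that $U\ge m(1)>0$ in $B_1\setminus\{0\}$. Since $\inf U=0$, there are radii $R_j\to\infty$ with $m(R_j)\to0$, and hence $M(R_j)\to0$. Comparison on $\{r<|y|<R_j\}$ gives
$$
r^\gamma m(r)\,\big(\Gamma-R_j^{-\gamma}\big)\le U\le r^\gamma M(r)\,\Gamma+M(R_j).
$$
Letting $j\to\infty$, we obtain
$$
r^\gamma m(r)=\inf_{|y|\ge r}\frac U\Gamma,\qquad r^\gamma M(r)=\sup_{|y|\ge r}\frac U\Gamma .
$$
As $r\to0$, these quantities tend to $a=\inf_XU/\Gamma$ and $a'=\sup_XU/\Gamma$. In particular, $0<a'\le Ca<\infty$. It remains to show that $a=a'$.

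By Lemma 1, $r^\gamma U(r\,\cdot)$ converges in $C^1_{\rm loc}(X)$, along some sequence $r\to0$, to a $p$-harmonic function $W$. It satisfies
$$
W\ge a\Gamma,\qquad \min_{|y|=1}W=a,\qquad\max_{|y|=1}W=a'.
$$
So the set $Z=\{W=a\Gamma\}$ is nonempty and closed in $X$.

At a point of $Z$ we have $\nabla W=a\nabla\Gamma\ne0$. The Jacobian matrix $J(\xi)$ of the map $\xi\mapsto|\xi|^{p-2}\xi$ is continuous and positive definite for $\xi\ne0$. Hence, in a small ball about that point, $v=W-a\Gamma\ge0$ solves the uniformly elliptic equation
$$
\operatorname{div}(\mathbf A\nabla v)=0,\qquad
\mathbf A=\int_0^1J\big(s\nabla W+(1-s)a\nabla\Gamma\big)\,ds .
$$
By (M), $v$ vanishes in this ball. Thus $Z$ is also open, so $Z=X$. This gives $a'=a$, that is, $U=a\Gamma$. ∎
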